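# Congruence and non-congruence arithmetic billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of the 85 arithmetic triangles carries eight quantum billiards with Dirichlet or Neumann sides. For all 680 we determine the proportion of eigenfunctions that are congruence forms and so carry Hecke operators. It is 1, 1/3, 1/4, 1/6 or 0. This revises Braun's classification for 31 triangles: 102 billiards listed there as pseudo-arithmetic are fully arithmetic, and 24 listed as arithmetic are so only in part. The latter come from seven triangle groups that are not congruence groups, which answers a question of André. For every compact billiard with a non-zero proportion we prove a power lower bound for the number variance, which excludes GOE statistics.

## 1. Introduction

A time-reversal invariant quantum system with a chaotic classical limit is expected to have GOE level statistics [1]. Arithmetic systems are the best known exception. Their Hamiltonians commute with infinitely many Hecke operators, their orbit lengths are highly degenerate, and their observed statistics is close to Poissonian [2].

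Takeuchi [3,4] found that 85 hyperbolic triangles with angles $\pi/a,\pi/b,\pi/c$ are arithmetic. For these the statistics also depends on the boundary conditions. Work on the triangle $(2,3,8)$ led to the rule that the two sides of an *odd corner*, of angle $\pi/m$ with $m$ odd, must carry the same condition [5,6]. Braun and Haake [7] explained this through the reflection phases of periodic orbits. Braun [8] extended the analysis to all 85 triangles. He called a billiard genuinely arithmetic when the phase is constant within the length multiplets, apart from rare exceptions, and assigned all others to the GOE class.

That criterion is too restrictive, because constant phase on a positive proportion of the multiplets already destroys GOE rigidity. It also does not show whether Hecke operators account for the whole spectrum. That depends on whether the triangle group is a congruence group, a question recorded as open by André [9, §5.4.3].

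Call an eigenfunction a *congruence form* if it continues to an eigenfunction on the hyperbolic plane that is invariant under a principal congruence subgroup. Let $\theta$ be the proportion of such eigenfunctions. Here $\theta=1$ means all and $\theta=0$ means none. Intermediate values occur only for compact triangles and are asymptotic densities.

**Theorem 1.** *For the 77 arithmetic triangles not in Table 1, $\theta=1$ if the boundary conditions agree at every odd corner, and $\theta=0$ otherwise. For the other eight, $\theta$ has the tabulated value if the conditions agree at the tabulated corners, and $\theta=0$ otherwise. Exactly seven arithmetic triangle groups are not congruence groups, namely the last seven in the table.*

| Triangle | Congruence closure | Corners | $\theta$ |
|---|---|---|---|
| (6,12,12) | (6,12,12) | $\pi/6$ | 1 |
| (2,12,24) | (2,3,24) | $\pi/12$ | 1/3 |
| (6,24,24) | (2,3,24) | $\pi/6$ | 1/6 |
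| (12,12,12) | (3,3,12) | all | 1/3 |
| (2,15,30) | (2,3,30) | $\pi/15$ | 1/3 |
| (15,15,15) | (3,3,15) | all | 1/3 |
| (3,6,18) | (2,3,18) | $\pi/3$ | 1/4 |
| (3,10,30) | (2,3,30) | $\pi/3$ | 1/4 |

*Table 1. The exceptional triangles.*

Counting with labelled sides, there are three scenarios:

- 374 billiards are fully arithmetic, with $\theta=1$.
- 24 are partly arithmetic, with $0<\theta<1$.
- 282 are pseudo-arithmetic, with $\theta=0$. Of these, 18 obey the rule on odd corners.

The classification has a rigorous consequence for level statistics. Write the energies as $1/4+r_j^2$, with $r_j\ge0$ when real. Let $\mathcal N(r,s)$ count the $r_j$ in $[r-s/2,r+s/2]$, and let $\bar{\mathcal N}=s(c_1r+c_0)$ be its mean according to Weyl's law. The number variance is
$$\Sigma^2(s,K)=\frac1K\int_1^K(\mathcal N-\bar{\mathcal N})^2\,dr .$$

**Theorem 2.** *Let the triangle be compact and $\theta>0$. For every $\epsilon>0$ there is $c>0$ such that, for all large $K$ and all $0<s\le1/\log K$,*
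$$\Sigma^2(s,K)\ge c\,s^2K^{1-\epsilon}.$$

The GOE variance is of order $\log(sK)$. At $s=1/\log K$ the bound is within a factor $K^{\epsilon}$ of the Poisson value. It disproves the GOE assignment of [8] for 70 compact billiards.

Reduction of triangle groups modulo primes was developed by Clark and Voight [10]. Related congruence questions for triangle groups with cusps are studied by McMullen and Calegari [11]. The non-compact cases of Theorem 1 reduce to classical facts about the modular group. Theorem 2 follows the strategy of Luo and Sarnak [12] for arithmetic surfaces. The additional work is to control the signs and the near-coincidences between orbits of different algebraic types.

## 2. Preliminaries

### 2.1 Reflection phase and trace formula

Let $W$ be the group generated by the reflections in the sides of the triangle $T$. Its orientation-preserving subgroup $\Delta$, also written $(a,b,c)$, is generated by rotations $x,y,z$ of orders $a,b,c$ with $xyz=1$. A cusp counts as an even corner.

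Give each side the sign $+1$ (Neumann) or $-1$ (Dirichlet). The signs define a character $\chi$ of $W$ exactly when they agree at every odd corner. We then call the conditions *admissible*. In that case the eigenfunctions extend by reflection to functions with $f\circ\gamma=\chi(\gamma)f$, and $\chi(\gamma)$ is the phase factor of the orbit with code $\gamma$.

On the rotation about a corner, $\chi$ equals the product of the two signs there. Each sign character of $\Delta$ therefore comes from exactly two boundary conditions.

For compact $T$ we use Selberg's trace formula [13]; see [5,6] for triangles with reflections. Let $F$ be even, smooth and compactly supported in $|\ell|\ge1$, and put $h(r)=\int F(\ell)e^{ir\ell}d\ell$. For the spectrum twisted by a unitary representation $\rho$ of $W$,
$$\sum_jh(r_j)=\sum_{[\gamma]}\operatorname{tr}\rho(\gamma)\,A_\gamma F(\ell_\gamma)+O(\|F\|_1).\tag{1}$$
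The sum runs over conjugacy classes of infinite order. The amplitude is $A_\gamma=w_\gamma/(2\sinh(\ell_\gamma/2))$, with $\cosh$ in place of $\sinh$ for an odd number of reflections, and $0<w_\gamma\le\ell_\gamma$. The identity and the rotations give the error term. Reflections contribute multiples of $F(0)=0$.

Fix a non-zero smooth $\psi\ge0$ supported in $(0,1)$. Let $\varphi$ be a class function on a finite quotient of $W$, with mean $\bar\varphi$. Expand $\varphi$ in irreducible characters and apply (1). The eigenvalue $0$ occurs only for the trivial representation, which gives the usual Chebotarev formula
$$\sum_{[\gamma]}\varphi(\gamma)A_\gamma\,\psi(\ell_\gamma-2\log X)=c_\psi\bar\varphi\,X+o(X),\qquad c_\psi>0.\tag{2}$$

### 2.2 Arithmetic background

Put $\lambda_n=2\cos(\pi/n)$ and $\lambda_\infty=2$. Choose lifts $\tilde x,\tilde y\in SL_2(\mathbb R)$ such that $\tilde x,\tilde y,\tilde x\tilde y$ have traces $\lambda_a,\lambda_b,-\lambda_c$. Let $R$ be the ring of integers of $\mathbb Q(\lambda_a,\lambda_b,\lambda_c)$. The lifts of $\Delta$ span over $R$ a ring $\mathcal A$ with basis $1,\tilde x,\tilde y,\tilde x\tilde y$.

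Let $\Delta^{(2)}$ be the subgroup generated by squares. Its lifts span a quaternion algebra $B$ over
$$k=\mathbb Q(\lambda_a^2,\lambda_b^2,\lambda_c^2,\lambda_a\lambda_b\lambda_c).$$
Arithmeticity means that $B$ is definite at all other real places of $k$ [3]. The group $W$ normalizes $B$ and the order $\mathcal O=\mathcal A\cap B$, so $W\subset B^\times/k^\times$.

The *principal congruence subgroup* $\Gamma(N)$ is the image in $PSL_2(\mathbb R)$ of $\{g\in1+N\mathcal O:\det g=1\}$. It is commensurable with $\Delta$ and normalized by $W$. A group is *congruence* if it contains some $\Gamma(N)$. A homomorphism on a group $G$ is *congruence* if it is trivial on some $G\cap\Gamma(N)$. Neither notion depends on the choice of order.

For sufficiently divisible $N$, the group $\Delta^c=\Delta\Gamma(N)$ is independent of $N$. It is the *congruence closure*, the smallest congruence group containing $\Delta$. In particular, a maximal $\Delta$ is congruence. Every congruence character of $\Delta$ extends to $\Delta^c$.

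Besides Takeuchi's list, we take the following from [4].

- The compact triangles with $k=\mathbb Q$ are $(2,4,6)$, $(2,6,6)$, $(3,4,4)$ and $(3,6,6)$. Their algebra is ramified at 3.
- If $a,b,c$ are finite powers of 2, then $k$ has one prime above 2, and $B$ is ramified there.
- Each group in Table 2 is $\mathcal M^1/\pm1$, where $\mathcal M^1$ is the norm-one group of a maximal order.

| Group | $k$ | Ramified finite prime | Unramified primes of $B$ with norm $\le3$ |
|---|---|---|---|
| (2,3,9) | $\mathbb Q(\lambda_9)$ | none | one, of norm 3 |
| (3,3,12) | $\mathbb Q(\sqrt2,\sqrt3)$ | of norm 2 | none |
| (3,3,15) | $\mathbb Q(\lambda_{15})$ | of norm 5 | none |
| (2,2,2,6) | $\mathbb Q(\sqrt3)$ | of norm 3 | one, of norm 2 |

*Table 2. The last group has index two in (2,4,12).*

### 2.3 Congruence forms

**Lemma 1.** *If the conditions are admissible and $\chi$ is congruence, then $\theta=1/[\Delta^c:\Delta]$. Otherwise $\theta=0$.*

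*Proof.* Let $f\neq0$ be a congruence form. By uniqueness for the Cauchy problem, each reflection multiplies $f$ by the sign of its side. So the signs define a character, and it is trivial on some $W\cap\Gamma(N)$.

Conversely, let $\chi$ be congruence, and take $N$ sufficiently divisible. Extend $\chi$ to $W^c=W\Gamma(N)$, trivially on $\Gamma(N)$. The congruence forms are then exactly the eigenfunctions for $(W^c,\chi)$. If $W^c=W$, these are all the eigenfunctions. Otherwise $T$ is compact, as §4.2 will show, and Weyl's law gives the density $1/[W^c:W]=1/[\Delta^c:\Delta]$. ∎

Congruence forms carry the usual Hecke operators. For almost every prime $\mathfrak p$, the elements $g\in B$ with $\det g=1$, $\mathfrak pg\subset\mathcal O$ and $g\equiv1\bmod N$ form finitely many cosets of $\Gamma(N)$. This set is stable under conjugation by $W$. Summing over the cosets therefore preserves the boundary conditions and commutes with the Laplacian.

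## 3. Method

### 3.1 Norm characters

The determinant on $B^\times$ gives a homomorphism $\nu:W\to k^\times/k^{\times2}$. Its kernel is $\Delta^1=\Delta\cap\Gamma(1)$, so characters that factor through $\nu$ are congruence. An element of $\Delta$ with non-zero trace lies in $\Delta^1$ exactly when that trace lies in $k$. The values of $\nu$ correspond to the algebraic types of traces in [8].

### 3.2 Reduction modulo a prime

**Lemma 2.** *Fix a homomorphism $R\to\bar{\mathbb F}_p$. Let $x',y'\in SL_2(\bar{\mathbb F}_p)$ be such that the traces of $x',y',x'y'$ are the images of $\lambda_a,\lambda_b,-\lambda_c$. Then $x\mapsto x'$, $y\mapsto y'$ defines a homomorphism $\Delta\to PSL_2(\bar{\mathbb F}_p)$. It is trivial on $\Delta\cap\Gamma(p)$ and is compatible with traces up to sign. If one of the three traces vanishes in $\bar{\mathbb F}_p$, it suffices to match their squares.*

*Proof.* The multiplication table of $\mathcal A$ follows from the Cayley–Hamilton identities for $\tilde x$ and $\tilde y$ and from
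$$\tilde x\tilde y+\tilde y\tilde x=\lambda_b\tilde x+\lambda_a\tilde y-\lambda_c-\lambda_a\lambda_b .$$
The matrices $x',y'$ satisfy the same identities. We obtain a ring homomorphism $\mathcal A\to M_2(\bar{\mathbb F}_p)$ that respects traces and kills $p\mathcal O$. For the last claim, change the signs of $x'$ and $y'$. ∎

Note that $\lambda_n$ reduces to $0$ when $n=2p^j$, and also when $n=\infty$ and $p=2$. The lemma gives five kinds of congruence quotient.

- **(R1)** Let $p$ be odd and the entries be $2p^i,2p^j,2^vp^m$ with $v\ge1$. The traces reduce to $0,0,\zeta+\zeta^{-1}$, where $\zeta$ has order $2^{v+1}$. The matrices $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\operatorname{diag}(\zeta,\zeta^{-1})$ give a dihedral quotient with abelianization $(\mathbb Z/2)^2$.
- **(R2)** Let $p=2$ and every entry be a power of 2 or $\infty$. All three traces reduce to $0$. The upper unipotent matrices over $\mathbb F_4$ give the quotient $(\mathbb Z/2)^2$.
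- **(R3)** Squared traces $0,1,0$, in any order, give the quotient $S_3\subset PGL_2(\mathbb F_p)$.
- **(R4)** For $p=3$, squared traces $0,1,2$ give $S_4=PGL_2(\mathbb F_3)$.
- **(R5)** For $p=2$, traces $0,1,1$ give $A_4$, the upper triangular subgroup of $SL_2(\mathbb F_4)$.

### 3.3 Obstructions

By strong approximation [14], the finite congruence quotients of $\mathcal M^1$ are the finite continuous quotients of $\prod_{\mathfrak p}\mathcal M^1_{\mathfrak p}$. For a congruence subgroup, the product is replaced by the closure of that subgroup. Let $\mathfrak p$ lie above $p$ and have norm $q$. We use two standard local facts.

- **(L1)** If $B$ is unramified at $\mathfrak p$ and $q\ge4$, then $\mathcal M^1_{\mathfrak p}$ is perfect, so it maps trivially to every solvable group. Indeed, it is generated by elementary matrices, and each is a commutator with $\operatorname{diag}(u,u^{-1})$ when $u$ and $u^2-1$ are units.
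- **(L2)** If $B$ is ramified at $\mathfrak p$, then $\mathcal M^1_{\mathfrak p}$ maps onto a cyclic group of order $q+1$ with pro-$p$ kernel [14].

## 4. Classification of arithmetic triangles

### 4.1 Sign characters

We show that all sign characters of $\Delta$ are congruence, except possibly for $(6,12,12)$, $(2,12,24)$, $(6,24,24)$ and $(12,12,12)$.

**Two or three odd corners [22 triangles].** The only sign character of $\Delta$ is trivial.

**One odd corner [33 triangles].** There is one non-trivial sign character. For $(2,3,\infty)$ and $(3,\infty,\infty)$ it comes from (R3) with $p=2$.

In the other cases it suffices to find an entry $n$ with $\lambda_n\notin k$, since $\nu$ is then non-trivial on $\Delta$. For $(3,4,6)$ we have $\sqrt2\notin k=\mathbb Q(\sqrt6)$.

Each of the remaining 30 triangles either has an entry 2, or has two even entries of equal 2-adic valuation. Let $v$ be the largest 2-adic valuation of an entry. Choose $u\equiv1+2^v\bmod2^{v+1}$ with $u\equiv1$ modulo the odd part of $abc$. The cyclotomic automorphism $\zeta\mapsto\zeta^u$ changes the sign of $\lambda_n$ for the entries of valuation $v$ and fixes the others. It fixes $\lambda_a\lambda_b\lambda_c$, and hence $k$, but moves some $\lambda_n$.

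**No odd corner [30 triangles].** The sign characters form a group $(\mathbb Z/2)^2$.

- (R1) covers (2,4,6), (2,4,10), (2,4,18), (2,6,8), (2,6,6), (2,10,10), (2,18,18), (2,6,12), (4,6,6) and (6,6,6).
- (R2) covers (2,4,8), (2,8,8), (4,4,4), (4,8,8), (2,8,16), (4,16,16), (8,8,8), (2,4,∞), (2,∞,∞), (4,4,∞) and (∞,∞,∞).
- For $(2,6,\infty)$, the norm character is $+1$ on the parabolic generator. The character from (R3) with $p=2$ is $-1$ there. These two generate all sign characters.
- Appendix A covers (2,4,12), (2,12,12) and (4,4,6). It also shows that $(6,12,12)$ has exactly two congruence sign characters.
- Appendix B covers $(6,6,\infty)$.

The three remaining triangles are treated in §4.3.

### 4.2 Congruence closures

By Singerman's theorem [15], a triangle group with three different entries is maximal unless it is $(2,n,2n)$ or $(3,n,3n)$. Maximal groups are congruence, so only these two families and the isosceles triangles need attention. The inclusions below are checked by reading signatures from cycle types. A triangle group is determined up to conjugacy by its signature.

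**The groups $(2,n,2n)$, with $n=4,5,6,7,8,9,12,15$.** Consider the surjection $(2,3,2n)\to S_3$. The preimage of a subgroup of order two is $(2,n,2n)$. The preimage of $A_3$ is $(3,3,n)$, and the kernel is $(n,n,n)$.

If $n$ is a prime power, this map is congruence by (R3). If $n=6$, then $\lambda_{12}^2=2+\sqrt3$ reduces to $2$ in characteristic 3, and we use (R4) followed by $S_4\to S_3$. So these six groups are congruence.

Now let $n=12$ or $15$. By Table 2 and (L1), a congruence surjection $(3,3,n)\to\mathbb Z/3$ factors through the ramified prime. By (L2), the local group there has a Sylow 3-subgroup of order 3. Hence the surjection cannot kill an element of order 3.

However, the surjection with kernel $(n,n,n)$ kills the generator of order $n$, and $3\mid n$. Thus $(n,n,n)$ is not congruence. It has prime index in the congruence group $(3,3,n)$, which is therefore its closure. The closure of $(2,n,2n)$ then contains $(3,3,n)$, so it is $(2,3,2n)$.

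**The groups $(3,n,3n)$, with $n=4,6,8,10$.** Such a group is the preimage of a subgroup of order three under a surjection $(2,3,3n)\to A_4$. For $n=4$ and $8$, the trace $\lambda_{3n}$ reduces to $1$ in characteristic 2. These two groups are congruence by (R5).

Suppose that $(3,n,3n)$ is congruence for $n=6$ or $10$. Then so is its normal core, the kernel of the map to $A_4$. Since $A_4$ has no subgroup of index two, it is a congruence quotient of the index-two subgroup $(3,3,9)$ or $(3,3,15)$.

For $(3,3,15)$, (L1) and (L2) force the image in $A_4$ to be cyclic, a contradiction.

The group $(3,3,9)$ is the preimage of a subgroup of order three under the reduction $(2,3,9)\to PSL_2(\mathbb F_3)=A_4$. Its local factor above 3 is therefore $\pm1$ times a pro-3 group. All its other factors are perfect by (L1). The image in $A_4$ is nilpotent, again a contradiction.

A subgroup of order three is maximal in $A_4$. So the closures of $(3,6,18)$ and $(3,10,30)$ are $(2,3,18)$ and $(2,3,30)$.

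**The isosceles groups.** The group $(m,m,n)$ is the kernel of a sign character of $(2,m,2n)$, whose triangle has half the area. By induction on area and §4.1, it is congruence unless $(2,m,2n)$ is $(2,12,24)$ or $(2,15,30)$. This leaves $(12,12,12)$ and $(15,15,15)$, treated above, and $(6,24,24)$.

The last group is the preimage of $\mathbb Z/4$ under $(2,3,24)\to S_4$. The only intermediate subgroup of $S_4$ is dihedral of order eight, and its preimage is $(2,12,24)$. Since $(2,12,24)$ is not congruence, the closure of $(6,24,24)$ is $(2,3,24)$, in which it has index six.

### 4.3 Completion of the proof of Theorem 1

A congruence sign character of $\Delta$ extends to $\Delta^c$. The group $(3,3,12)$ has no non-trivial sign character, which settles $(12,12,12)$.

The only non-trivial sign character of $(2,3,24)$ is its norm character. Here $\lambda_6$ and $\lambda_{12}$ lie in $k=\mathbb Q(\sqrt2,\sqrt3)$, while $\lambda_{24}$ does not. So for $(2,12,24)$ and $(6,24,24)$, the congruence sign characters are those trivial at the corner $\pi/12$ and $\pi/6$, respectively.

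Lemma 1 now gives Theorem 1. ∎

There are $2\cdot22+4\cdot33+8\cdot30=416$ admissible billiards. Of these, 18 have $\theta=0$ and 24 have $0<\theta<1$, which leaves 374.

The list in [8] contains 296 billiards, including all 24 partly arithmetic ones. The 102 fully arithmetic billiards missing from it belong to 24 triangles. These are $(2,3,\infty)$, $(3,\infty,\infty)$, and all triangles without an odd corner other than $(2,4,6)$, $(2,4,10)$, $(2,4,18)$, $(2,6,8)$ and those in Table 1. Sixteen of these triangles are compact, and they account for 70 of the billiards.

## 5. Periodic orbits and level statistics

From now on $T$ is compact and the conditions are admissible. A *trace class* is a non-empty set
$$\mathcal C=\{\gamma\in\Delta^1:\ \operatorname{tr}\gamma\equiv\pm t_0\bmod N\}.$$
It is stable under conjugation and is a union of cosets of $W\cap\Gamma(N)$. By (2) it carries a positive proportion of the periodic orbits. With each orbit, it contains all orbits of the same length that have an even number of reflections.

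**Proposition 3.** *The phase $\chi$ is constant on some trace class if and only if $\theta>0$. In that case the class can be chosen so that no $g\in B$ with $\det g=-1$ that represents an element of $W$ has trace $\equiv\pm t_0\bmod N$.*

*Proof.* If $\theta=0$, then $\chi$ is non-trivial on every $W\cap\Gamma(N)$. It therefore takes both values on every trace class.

Now let $\chi$ be trivial on $W\cap\Gamma(N)$. Suppose first that some entry is not a power of 2. Then $\Delta^1$ contains an element of odd order $m\ge3$. Choose its lift $g_0$ with $g_0^m=1$, and put $t_0=\operatorname{tr}g_0$.

For $\det g=1$, Cayley–Hamilton gives $g^m=P(t)g+Q(t)$, where $t=\operatorname{tr}g$ and $P,Q$ are integer polynomials. Since $g_0$ is not scalar, $P(t_0)=0$ and $Q(t_0)=1$. For $g\in\mathcal O$, the congruence $t\equiv t_0\bmod N$ thus implies $g^m\in1+N\mathcal O$. Hence $\chi(\gamma)=\chi(\gamma^m)=1$ on the class.

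Suppose instead that all entries are powers of 2. By (R2), $\chi$ is trivial on $\Delta\cap\Gamma(2)$. The algebra $B\otimes\mathbb Q_2$ is a division algebra, and $\det(g-1)=2-\operatorname{tr}g$. So $\operatorname{tr}g\equiv2$ modulo a high power of 2 forces $g\in1+2\mathcal O$, and again $\chi=1$.

It remains to arrange the last condition. Determinants are positive at the definite places, so an element $g$ with $\det g=-1$ can exist only if $k=\mathbb Q$. Its trace is then an integer. That trace is prime to 3, since otherwise the characteristic polynomial would split over $\mathbb Q_3$, where $B$ is ramified.

If $W$ has such an element, take instead the class $\operatorname{tr}\gamma\equiv0\bmod3$. It contains $g^2$, whose trace is $(\operatorname{tr}g)^2+2$. For $(2,4,6)$, $(3,4,4)$ and $(3,6,6)$ we have $\Delta^1=\Delta^{(2)}$, so $\chi=1$ on this class. For $(2,6,6)$, the group $\Delta^{(2)}$ has index two in $\Delta^1$, and by (R1) its traces are $\equiv\pm2\bmod3$. The class then lies in the other coset, on which $\chi$ is constant. ∎

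Thus constructive interference occurs on a whole congruence class of multiplets, even when the phases vary within other multiplets. Appendix C deduces Theorem 2 from this.

## 6. Conclusion

For 77 of the 85 triangles, the rule on odd corners is both necessary and sufficient for all eigenfunctions to be congruence forms. On four triangles, certain boundary conditions obey this rule and still admit no congruence form. On seven triangles, even the all-Dirichlet billiard has congruence forms for only a third, a quarter or a sixth of its levels.

For compact triangles, $\theta>0$ excludes GOE statistics. We have not proved any limiting spacing law. The natural conjecture is that the congruence part of the spectrum is Poissonian and that the remainder follows random matrix theory in each symmetry sector. The billiards $(3,6,18)$ and $(2,12,24)$, which have no geometric symmetry, would be suitable for a numerical test.

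## Appendix A. Triangle (2,4,12) and its relatives

Let $\Gamma=(2,2,2,6)$ be the last group of Table 2, and let $H$ be its commutator subgroup. Then $\Gamma/H=(\mathbb Z/2)^3$.

**$H$ is congruence.** By (L2), the prime above 3 gives $\mathcal M^1$ a cyclic quotient of order four, and hence gives $\Gamma$ one sign character. Modulo 2 we obtain
$$SL_2(\mathbb F_2[\varepsilon])=\mathfrak{sl}_2(\mathbb F_2)\rtimes S_3,\qquad\varepsilon^2=0 .$$
This gives two more: the sign of $S_3$, and the invariant form $\left(\begin{smallmatrix}\alpha&\beta\\ \kappa&\alpha\end{smallmatrix}\right)\mapsto\alpha+\beta+\kappa$. The three characters are independent by strong approximation.

**Every congruence quotient of $\Gamma$ that is a 2-group is abelian.** By (L1) and (L2), it suffices to prove this for $SL_2(\mathbb Z_2[\sqrt3])$. For a unit $u$, the product
$$\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-3/u&1\end{pmatrix}$$
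has trace $-1$ and so has order three. It dies in every 2-group. The units generate the ring additively, so the lower and upper unipotent groups have the same image. They generate $SL_2$, and the quotient is therefore abelian.

Consequently, a subgroup of $(2,4,12)$ that contains a normal subgroup of 2-power index is congruence exactly when it contains $H$.

Map $(2,4,12)$ onto the Euclidean group $\mathbb Z[i]\rtimes\mu_4$, where $\mu_4=\{\pm1,\pm i\}$. Send the generator of order 12 to $w\mapsto iw$, and that of order 4 to $w\mapsto iw+1$. Since $\lambda_4,\lambda_{12}\notin k$, the group $\Gamma$ is the preimage of $\mathbb Z[i]\rtimes\{\pm1\}$. Hence $H$ is the preimage of the translations $2\mathbb Z[i]$.

Taking preimages triples the order of the cone points lying in $\mathbb Z[i]$. The four triangle groups are therefore the preimages of the groups $\Lambda\rtimes\mu_4$ listed below.

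| $\Delta$ | $\Lambda$ | Centre of $\mu_4$ |
|---|---|---|
| (2,4,12) | $\mathbb Z[i]$ | $0$ |
| (2,12,12) | $(1+i)\mathbb Z[i]$ | $0$ |
| (4,4,6) | $(1+i)\mathbb Z[i]$ | $(1+i)/2$ |
| (6,12,12) | $2\mathbb Z[i]$ | $0$ |

All four contain $H$, so they are congruence. In each case $\Delta^{(2)}$ is the preimage of $(1+i)\Lambda\rtimes\{\pm1\}$. It contains the preimage of $4\mathbb Z[i]$, which is normal of 2-power index. Thus $\Delta^{(2)}$ is congruence exactly when $2\mathbb Z[i]\subset(1+i)\Lambda$.

This holds in the first three rows and fails in the last. So $(6,12,12)$ has at most two congruence sign characters. They are the trivial character and the norm character, which are precisely those trivial at the corner $\pi/6$.

## Appendix B. Triangle (6,6,∞)

Map $(2,6,\infty)$ onto the dihedral group of order eight, sending $x$ and $y$ to generating reflections. The subgroup $\Delta=(6,6,\infty)$ is the preimage of a Klein four-group, so the kernel is $\Delta^{(2)}$.

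The preimage of the cyclic group of order four is
$$(3,\infty,\infty)=\Gamma_0(3)/\pm1\cong\Gamma_1(3)\cong\mathbb Z/3*\mathbb Z .$$
This group has only one normal subgroup with quotient $\mathbb Z/4$. The classical character $SL_2(\mathbb Z)\to SL_2(\mathbb Z/4)\to\mathbb Z/4$ sends $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to a generator. Its restriction to $\Gamma_1(3)$ is therefore onto and has kernel $\Delta^{(2)}$. Hence $\Delta^{(2)}$ is congruence.

## Appendix C. Proof of Theorem 2

Take $\mathcal C$ from Proposition 3 and fix $0<\epsilon<1/4$. Put
$$K=X^{1+2\epsilon},\qquad\delta=X^{-\epsilon},\qquad\eta=\delta/X .$$
We repeatedly use the following consequence of the integrality of the norm.

**(D)** A non-zero algebraic integer of $k$ whose other conjugates are bounded has absolute value $\gg1$.

The traces of $\Delta^1$ have their other conjugates in $[-2,2]$. So $O(X)$ of the traces of $\mathcal C$ lie in $[X,2X]$. Write $\ell_t$ for the length with $2\cosh(\ell_t/2)=t$. By (2), the orbits in $\mathcal C$ with these traces have total amplitude $\gg X$.

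**Step 1. Each such trace carries amplitude $O(X^{\epsilon/2})$.** Every conjugacy class with trace $t$ has a representative whose axis meets $T$. Its lift $g\in\mathcal O$ has entries $O(X)$ and is bounded at the definite places.

Let $k'\subset B$ be the totally imaginary quadratic extension of $k$ generated by a rotation of $\Delta$. Write $B=k'\oplus k'j$, with $j\alpha=\bar\alpha j$ and $j^2\in k$. Then $g=\alpha+\beta j$, where $\alpha,\beta$ lie in a fixed fractional ideal and
$$\alpha+\bar\alpha=t,\qquad\alpha\bar\alpha-j^2\beta\bar\beta=1 .$$
Apply (D) to a fixed multiple of $\alpha-\bar\alpha$. This leaves $O(X)$ choices of $\alpha$, and each determines $\beta\bar\beta$.

The divisor bound leaves $O(X^{\epsilon/4})$ choices of the ideal $(\beta)$. Two generators with the same $\beta\bar\beta$ differ by a root of unity. So there are $O(X^{1+\epsilon/4})$ classes, each of amplitude $O(X^{-1}\log X)$.

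**Step 2. Most of these lengths are isolated.** Call $t$ *good* if every orbit with length within $\eta$ of $\ell_t$ lies in $\Delta^1$ and has trace $\pm t$.

The group $\nu(W)$ is finite. Choose integral representatives $d$ for it, using $\pm1$ for the classes of $\pm1$. Each $\gamma\in W$ is represented by some $g\in B$ with $\det g=d$ and trace $u\ge0$. Since $g^2/d\in\mathcal O$, the number $u$ is an algebraic integer, and its other conjugates are bounded. Moreover, $u/\sqrt{|d|}$ equals $2\cosh(\ell_\gamma/2)$ or $2\sinh(\ell_\gamma/2)$. Thus $|\ell_\gamma-\ell_t|\le\eta$ implies
$$\bigl|\sqrt{|d|}\,t-u\bigr|\ll\delta .$$

If $d=\pm1$, then (D) gives $u=t$ for large $X$, and Proposition 3 rules out $d=-1$.

For any other $d$, the number $|d|$ is not a square in $k$. Suppose that $t_1\ne t_2$ both satisfy the inequality, with $u_1$ and $u_2$. Then
$$|d|(t_1-t_2)^2-(u_1-u_2)^2$$
is a non-zero algebraic integer with bounded other conjugates, and its size is $O(\delta|t_1-t_2|)$. By (D), $|t_1-t_2|\gg1/\delta$.

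Hence only $O(\delta X)$ traces fail to be good. By Step 1 they carry amplitude $o(X)$, so the good traces carry amplitude $\gg X$.

**Step 3. The test function.** Choose a smooth $\psi_0$ supported in $(-1/2,1/2)$ with $\psi_0(0)=1$, and put
$$F(\ell)=\sum_{t\ \mathrm{good}}\psi_0\!\left(\frac{|\ell|-\ell_t}{\eta}\right).$$
The summands have disjoint supports. So $\|F\|_1\ll\delta$ and $\|h\|_2^2\ll\delta$. Also $|h(r)|\ll_M\delta(1+\eta|r|)^{-M}$ for real $r$ and every $M$.

Apply (1) with $\rho=\chi$ to $F_s(\ell)=F(\ell)\,2\sin(s\ell/2)/\ell$. Its transform is $\int_{r-s/2}^{r+s/2}h$. For $s\le1/\log K$, the factor $2\sin(s\ell/2)/\ell$ is positive and of order $s$ on the support of $F$.

Only orbits with good traces contribute, and they all have the same sign. The orbit sum therefore has absolute value $\gg sX$. The finitely many imaginary $r_j$ contribute $O(s\delta X)$. Thus
$$\left|\int h(r)\,\mathcal N(r,s)\,dr\right|\gg sX .$$

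The smooth term is negligible, because $\int_0^\infty h=\pi F(0)=0$ and $\int_0^\infty rh\,dr=-\int F(\ell)\ell^{-2}d\ell=O(\delta)$. The range $r<1$ contributes $O(s)$. So does the range $r>K$, by Weyl's bound and the decay of $h$, since $\eta K=X^\epsilon$. We conclude that
$$\left|\int_1^Kh\,(\mathcal N-\bar{\mathcal N})\,dr\right|\gg sX .$$
The Cauchy–Schwarz inequality now gives
$$\Sigma^2(s,K)\gg\frac{s^2X^2}{\delta K}=s^2X^{1-\epsilon}\ge s^2K^{1-3\epsilon}.$$
Since $\epsilon$ can be taken arbitrarily small, Theorem 2 follows. ∎
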